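\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\wR}{\tilde{\mathbf R}}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\title{Puiseux Series and the Nash Type of Real Milnor Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P20, 14P10, 57R10}

\begin{document}

\begin{abstract}
Fichou and Shiota attached to a real polynomial in $n$ variables a set of Puiseux series. We prove that the embedded type of this set under semialgebraic homeomorphisms is a complete invariant of the embedded real Milnor fibre under Nash diffeomorphisms. This removes from their theorem both the weak continuity hypothesis and the restriction on $n$, and adds a converse. Without its embedding, the set records exactly the piecewise linear type of the fibre. It then determines the Nash type for $n\le 8$, and fails to do so for every $n\ge 10$.
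\end{abstract}
\maketitle

Write $\wR$ for the real closed field of algebraic Puiseux series in $t$, whose elements are the germs at $0^+$ of semialgebraic functions. Let $\m\subset\wR$ consist of the series which tend to $0$ with $t$, and $\m_+$ of the positive ones among them. Let $B_r$ and $S_r$ be the closed ball and the sphere of radius $r$ about $0\in\R^n$. Given a polynomial $f$ on $\R^n$, or more generally a Nash germ, with $f(0)=0$, we compare the set
$$\mathcal F_f=\{\gamma\in\m^n:\ f(\gamma(t))=t\}$$
with the positive Milnor fibre
$$F_f(r,a)=\{x\in B_r:\ f(x)=a\},\qquad 0<a\ll r\ll1 .$$

\vskip 5mm

The set $\mathcal F_f$ was introduced by G.~Fichou and M.~Shiota \cite{FS} as a real counterpart of the analytic Milnor fibre of J.~Nicaise and J.~Sebag \cite{NS}. Their main result \cite[Theorem 4.1]{FS} starts from a semialgebraic homeomorphism $h$ between neighbourhoods of $0$ in $\R^n$ whose extension $\tilde h$ to $\wR$ carries $\mathcal F_f$ onto $\mathcal F_g$. It asserts that the two Milnor fibres are semialgebraically homeomorphic. It also asserts that they are Nash diffeomorphic under two further assumptions: $n\ne5,6$, and $\tilde h|_{\mathcal F_f}$ is a \emph{weakly continuous} homeomorphism, a coefficientwise continuity condition which forces it to be of class $C^1$. The motivic study of real Milnor fibres \cite{CF,FY} concerns additive invariants, and we know of no later improvement of this theorem.

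We show that neither assumption is needed (Corollary \ref{cor-main}). More precisely, for every $n$, there is an $\wR$-semialgebraic homeomorphism of $(\m^n,0)$ carrying $\mathcal F_f$ onto $\mathcal F_g$ \emph{if and only if} there is a Nash diffeomorphism of $(B_r,0)$ carrying $F_f(r,a)$ onto $F_g(r,a)$ (Theorem \ref{main}). The homeomorphism is allowed to depend on $t$, and the diffeomorphism is defined on the whole ball. The proof also applies to analytic germs, a case left open in \cite{FS} (Remark \ref{rmk-an}). An example was proposed in \cite[Proposition 4.6]{FS} to show that weak continuity cannot be omitted. We check directly in section \ref{kerv} that its two Milnor fibres are in fact diffeomorphic.

One may then ask whether the ambient homeomorphism can be dropped as well. We prove in Theorem \ref{intr} that $\mathcal F_f$ alone, up to semialgebraic homeomorphism, is a complete invariant of the piecewise linear (PL) type of the Milnor fibre. Up to semialgebraic $C^1$ diffeomorphism, it is a complete invariant of the Nash type. These two classifications agree for $n\le8$ and differ for every $n\ge10$. For $n=9$ we prove that they agree when the first mod $2$ cohomology group of the fibre vanishes; the remaining case of this question is not settled here.

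\vskip 5mm

The reason behind the main theorem is that a real Milnor fibre is a copy of a domain in $S_r$. An ambient homeomorphism produces two smooth structures on this domain which both extend over the ball, and over the ball there is no smoothing obstruction. Section 1 passes between $\wR$ and $\R$. Section 2 relates the fibre to a domain in the sphere and provides the approximations we need. The main theorem is proved in section 3, up to a statement of smoothing theory which occupies section 4. Section 5 treats $\mathcal F_f$ without its embedding.

\vskip 5mm

Throughout, $f$ and $g$ are Nash functions near a fixed ball $B_\epsilon\subset\R^n$, vanishing at $0$. The condition $0<a\ll r\ll1$ means: for every small enough $r>0$, and every $a>0$ small enough in terms of $r$. Smooth means $C^\infty$. For $\rho\in\wR$, the symbols $\tilde B_\rho$ and $\tilde F_f(\rho,t)$ denote the ball and the fibre defined over $\wR$. An $\wR$-semialgebraic set or map $Z$ is described by a formula involving finitely many series. Evaluating them at a small real $a>0$ gives its \emph{specialisation} $Z_a$, and each first-order property of $Z$ holds for $Z_a$ when $a$ is small. Statements of \cite{FS} are quoted from its arXiv version.

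\section{From Puiseux series to real numbers}

We use the following form of the local maps of \cite{FS}.

\begin{defi}
Let $X,Y\subset\wR^n$ be closed $\wR$-semialgebraic sets. A \emph{local semialgebraic homeomorphism} $X\cap\m^n\to Y\cap\m^n$ is a homeomorphism for the order topology which is the restriction of an $\wR$-semialgebraic map. A local semialgebraic homeomorphism $\mathcal F_f\to\mathcal F_g$ is a \emph{$C^1$ diffeomorphism} if it is of class $C^1$ over $\wR$ and its differential is everywhere invertible.
\end{defi}

\subsection{Comparison of distance functions}

Call \emph{cut interval} an interval $[\rho,r]\subset\wR$ with $\rho\in\m_+$ and $r>0$ real. Every finite subset of $\wR$ is avoided by some cut interval. This gives the following principle.

\smallskip
\noindent$(*)$ \emph{If $A\subset\wR$ is $\wR$-semialgebraic, then $A$ or its complement contains a cut interval. In particular, if $A\supset\m_+$, then $A$ contains all small positive real numbers.}
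\smallskip

The next lemma adapts to cut intervals a classical argument on neighbourhoods of algebraic sets (cf. \cite{Du,Mi}).

\begin{lemma}\label{lem-crit}
Let $T$ be an $\wR$-semialgebraic $C^1$ manifold, and let $u_0,u_1\ge0$ be $\wR$-semialgebraic $C^1$ functions on $T$ with $u_0^{-1}(\m)=u_1^{-1}(\m)$. Set $u_\lambda=(1-\lambda)u_0+\lambda u_1$. Then every small enough real $r>0$ is a regular value of $u_\lambda$ for all $\lambda\in\wR$ with $0\le\lambda\le1$.
\end{lemma}

\begin{proof}
Let $C\subset T$ be the semialgebraic set of points which are critical for some $u_\lambda$ with $0\le\lambda\le1$. Suppose that $u_0(C)$ contains a cut interval $J$, and choose a semialgebraic map $c:J\to C$ with $u_0\circ c=\id$. After passing to a smaller cut interval, $c$ is $C^1$ and the derivative of $v=u_1\circ c$ has constant sign. The non-negative function $v$ is infinitesimal at the left end of $J$ and not at the right end, so $v'>0$. Hence $(u_\lambda\circ c)'=1-\lambda+\lambda v'>0$ for all $\lambda$, contrary to $c(J)\subset C$.

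By $(*)$, the set $u_0(C)$ therefore misses a cut interval $[\rho,r_0]$. The implication ``$u_1\le s\Rightarrow u_0<r_0$'' holds on $T$ for every $s\in\m_+$, hence for some real $s=r_1\in(0,r_0)$. Let $r\in(0,r_1)$ be real and suppose $u_\lambda(z)=r$. Then $u_0(z)\notin\m$, and one of $u_0(z),u_1(z)$ is at most $r$. So $u_0(z)\in[\rho,r_0]$, and $z\notin C$.
\end{proof}

\subsection{Homeomorphisms}

We use two triviality theorems. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, a continuous semialgebraic map is semialgebraically trivial, compatibly with finitely many given subsets, over each piece of some finite semialgebraic partition of its target. By the semialgebraic isotopy lemma (\cite{CS}, \cite[Theorem II.6.1]{S2}), if a Whitney stratified real semialgebraic set projects properly onto an open interval, and each stratum projects submersively, then the projection has a semialgebraic trivialisation preserving the strata.

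\begin{prop}\label{prop-C0}
\begin{enumerate}
\item There is a local semialgebraic homeomorphism $\mathcal F_f\to\mathcal F_g$ if and only if $F_f(r,a)$ and $F_g(r,a)$ are semialgebraically homeomorphic for $0<a\ll r\ll1$.
\item There is a local semialgebraic homeomorphism of triples
$$(\m^n,\mathcal F_f,0)\to(\m^n,\mathcal F_g,0)$$
if and only if $(B_r,F_f(r,a),0)$ and $(B_r,F_g(r,a),0)$ are semialgebraically homeomorphic for $0<a\ll r\ll1$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), set $X=\tilde F_f(\epsilon,t)$ and $Y=\tilde F_g(\epsilon,t)$. In case (2), set $X=Y=\tilde B_\epsilon$, and mark the subsets $\{f=t\},\{0\}$ of $X$ and $\{g=t\},\{0\}$ of $Y$.

Let $H:X\cap\m^n\to Y\cap\m^n$ be given, and extend it in any way to a semialgebraic map on $X$. By $(*)$ there is a real $r_0\in(0,\epsilon)$ such that, on $Z=X\cap\tilde B_{r_0}$, the map $H$ is continuous and injective, takes its values in $Y$, and pulls back the marked sets to the marked sets. By $(*)$ again,
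\begin{equation}\label{eq-onto}
Y\cap\tilde B_r\subset H(X\cap\tilde B_{r_0/2})
\end{equation}
for every small real $r>0$. Put $u_0(x)=|x|$ and $u_1(x)=|H(x)|$ on $Z$. Since $H$ is injective on $Z$ and maps $X\cap\m^n$ onto $Y\cap\m^n$, we have $u_0^{-1}(\m)=u_1^{-1}(\m)$.

Identify $Z$ with the graph of $(u_0,u_1)$, so that $u_0$ and $u_1$ become linear coordinates. Choose a finite semialgebraic Whitney stratification of $Z$ compatible with the marked sets \cite[\S9.7]{BCR}. Apply Lemma \ref{lem-crit} to each stratum. For small real $r$, all the hyperplanes $\{u_\lambda=r\}$ with $0\le\lambda\le1$ are transverse to all the strata.

Fix such an $r$ and specialise at a small $a$. The set $Z_a$ is compact and Whitney stratified, so the transversality persists for $\lambda$ in an open real interval $\Lambda\supset[0,1]$. Consider
$$E=\{(z,\lambda)\in Z_a\times\Lambda:\ u_\lambda(z)\le r\}.$$
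Cutting the products of the strata with $\Lambda$ by the conditions $u_\lambda<r$ and $u_\lambda=r$ gives a Whitney stratification of $E$. The projection $E\to\Lambda$ is proper and submersive on each stratum. By the isotopy lemma, its fibres over $0$ and $1$ are semialgebraically homeomorphic, together with their marked sets. The first fibre is $X_a\cap B_r$. By \eqref{eq-onto}, the map $H_a$ carries the second one homeomorphically onto $Y_a\cap B_r$. This proves the direct implications.

\smallskip
For the converses, apply Hardt's theorem to the two real families parametrised by $(r,a)$. They are both trivial over a semialgebraic set $D\subset\R^2$ which contains all $(r,a)$ with $0<a\ll r\ll1$. A homeomorphism at one point of $D$ thus gives a semialgebraic family of homeomorphisms $\phi_{r,a}$, for $(r,a)\in D$. Each of them preserves the level $|x|=r$, which is the boundary of the manifolds concerned.

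The extension of $D$ to $\wR$ contains $(r,t)$ for all small real $r>0$. By $(*)$ it contains $J\times\{t\}$ for a cut interval $J=[\rho,r_1]$. By Hardt's theorem over $\wR$, we may choose $J$ so that the function $|x|$ is trivial over $J$ on both $X$ and $Y$, compatibly with the marked sets. Using these trivialisations, extend
$$\phi_{\rho,t}:X\cap\tilde B_\rho\to Y\cap\tilde B_\rho$$
as a product over $J$. We obtain a semialgebraic homeomorphism $X\cap\tilde B_{r_1}\to Y\cap\tilde B_{r_1}$ which respects the marked sets and preserves $|x|$ wherever $|x|\ge\rho$. It maps $X\cap\m^n$ onto $Y\cap\m^n$.
\end{proof}

\subsection{Diffeomorphisms}

The following variant is needed only in section 5.

\begin{prop}\label{prop-C1}
If there is a local semialgebraic $C^1$ diffeomorphism $\mathcal F_f\to\mathcal F_g$, then $F_f(r,a)$ and $F_g(r,a)$ are diffeomorphic for $0<a\ll r\ll1$. Conversely, such a map exists if these fibres are Nash diffeomorphic.
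\end{prop}

\begin{proof}
Keep the notation of case (1) above. By $(*)$ we can require that $H$ be a $C^1$ immersion on $T=X\cap\{|x|<r_0\}$. The functions $u_0$ and $u_1$ are then $C^1$ on $T$, because $0\notin X\cup Y$, so Lemma \ref{lem-crit} applies to $T$ itself. For small $r$, the sets $\{u_\lambda\le r\}$ with $0\le\lambda\le1$ lie in $\tilde B_{r_0/2}$, by \eqref{eq-onto}. After specialisation they are the fibres of a proper $C^1$ submersion onto $[0,1]$, which is also submersive on $\{u_\lambda=r\}$. By Ehresmann's theorem they are $C^1$ diffeomorphic. So $F_f(r,a)$ and $F_g(r,a)$ are $C^1$ diffeomorphic, and hence smoothly diffeomorphic.

For the converse, we can choose $D$ so that both families of Milnor fibres are Nash trivial over $D$ (\cite[Theorem 3]{CS}, cf. \cite[Lemma 3.3.(1)]{FS}). As before, we get a cut interval $J=[\rho,r_1]$ and a Nash diffeomorphism
$$\Phi:\tilde F_f(2\rho,t)\to\tilde F_g(2\rho,t).$$
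Restricted to the boundaries, the trivialisations identify $X\cap\{|x|\in J\}$ and $Y\cap\{|x|\in J\}$ with products $L_f\times J$ and $L_g\times J$. Use $s=|x|-2\rho$ as second coordinate. For some $\delta\in\m_+$ and $-\delta\le s\le0$, we can write
$$\Phi(y,s)=\bigl(\phi_s(y),\,\sigma(\phi_s(y),s)\bigr),$$
where the $\phi_s:L_f\to L_g$ are diffeomorphisms, $\sigma(\cdot,0)=0$ and $\partial\sigma/\partial s>0$. Indeed, the existence of such a positive $\delta$ is a first-order property which holds over $\R$.

Take a semialgebraic $C^1$ function $\chi$ with $0\le\chi'\le1$, equal to $s$ for $s\le-\delta/2$ and constant for $s\ge0$. For infinitesimal $s\ge-\delta$, replace $\Phi$ by
$$(y,s)\mapsto\bigl(y',\ \sigma(y',\chi(s))+s-\chi(s)\bigr),\qquad y'=\phi_{\chi(s)}(y).$$
This agrees with $\Phi$ for $s\le-\delta/2$. For fixed $y'$, the second coordinate has positive derivative in $s$ and differs from $s$ by an infinitesimal. The resulting map is therefore a local semialgebraic $C^1$ diffeomorphism of $\mathcal F_f$ onto $\mathcal F_g$.
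\end{proof}

\section{The Milnor fibre in its ball}

From now on, once $0<a\ll r\ll1$ are fixed, we write $B$, $S$ and $F_f$ for $B_r$, $S_r$ and $F_f(r,a)$. The number $a$ is a regular value of $f$ on $B$ and of $f|_S$. Thus
$$P_f=\{x\in S:\ f(x)\ge a\}$$
is a compact smooth submanifold of $S$ of codimension $0$.

\subsection{Domains in the sphere}

The vector field used below goes back to J.~Milnor \cite{Mi}.

\begin{lemma}\label{lem-dom}
\begin{enumerate}
\item The fibre $F_f$ is diffeomorphic to $P_f$, and the set $B\cap\{f<a\}$ is connected.
\item If a diffeomorphism of $S$ carries $P_f$ onto $P_g$, then a diffeomorphism of $B$ fixing $0$ carries $F_f$ onto $F_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $r$, no point of $B\cap\{f>0\}$ satisfies $\nabla f(x)=\mu x$ with $\mu\le0$. Otherwise the curve selection lemma would give an arc $c$ of such points issuing from $0$. Both $f\circ c$ and $|c|^2$ would have positive derivative near $0^+$, whereas $(f\circ c)'=\mu\langle c,c'\rangle$.

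Take a smooth function $\chi:\R\to[0,1]$ which vanishes on $(-\infty,a/4]$ and equals $1$ on $[a/2,\infty)$, and set
$$\xi(x)=x+\chi(f(x))\,|x|\,\frac{\nabla f(x)}{|\nabla f(x)|}.$$
This is a smooth vector field on $B$, equal to $x$ near $0$. It satisfies $\langle\xi,x\rangle>0$ for $x\ne0$, and $\langle\xi,\nabla f\rangle>0$ where $f\ge a/2$. So every non-constant trajectory runs from $0$ to $S$. It meets $F_f$ if and only if it ends in $P_f$, and then it does so once and transversally.

Let $\varphi_s$ be the flow of $\xi$. For large $s$, the map $x\mapsto e^s\varphi_{-s}(x)$ embeds $B$ in $\R^n$ and carries $\xi$ to the radial field. Composing it with a radial rescaling equal to the identity near $0$, we get a diffeomorphism $\kappa_f$ of $(B,0)$ which takes the trajectories to the radii. Put $P=\kappa_f(P_f)$. Then
$$\kappa_f(F_f)=\gr(u):=\{e^{-u(y)}y:\ y\in P\},$$
where $u:P\to[0,\infty)$ is smooth, vanishes exactly on $\partial P$, and has nonzero differential there. Call such a function admissible. Moreover, $\kappa_f(B\cap\{f<a\})$ is star-shaped. This proves (1).

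The admissible functions on $P$ form a convex set, and their graphs are neat submanifolds of $B\setminus\{0\}$. By isotopy extension, any two of these graphs are related by a diffeomorphism of $(B,0)$.

Under the hypothesis of (2), some diffeomorphism $\theta$ of $S$ carries $P$ onto $P'=\kappa_g(P_g)$. We may assume that $\theta$ is isotopic to an orthogonal map. This is clear if $n=1$. Otherwise, let $\Delta\subset S$ be a small round open disc missing $\partial P$. By the disc theorem \cite[Chapter 8, \S3]{H}, the restriction of $\theta$ to the closed disc $S\setminus\Delta$ extends to a diffeomorphism of $S$ isotopic to an orthogonal map, and this extension still carries $P$ onto $P'$.

Using the isotopy, extend $\theta$ to a diffeomorphism of $B$ which is linear near $0$ and is given by $sy\mapsto s\theta(y)$ outside a ball so small that it misses $\gr(u)$. It carries $\gr(u)$ onto the graph of the admissible function $u\circ\theta^{-1}$ on $P'$. Since $\kappa_g(F_g)$ is another such graph, (2) follows.
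\end{proof}

\subsection{Approximation}

Lemmas \ref{lem-nash} and \ref{lem-tri} are versions, for our pairs, of results of Shiota (cf. \cite[Chapter VI]{S1} and \cite[\S I.3]{S2}). We derive both from one construction. Put
$$\psi^f=(\psi^f_1,\psi^f_2)=(r^2-|x|^2,\ f-a).$$

\begin{lemma}\label{lem-Pi}
There is a Nash map $\Pi_f$ into $\R^n$, defined near the graph of $\psi^f|_B$ in $\R^n\times\R^2$, such that $\Pi_f(x,\psi^f(x))=x$ and such that $\psi^f_j(\Pi_f(x,v))$ has the same sign ($+$, $-$ or $0$) as $v_j$, for $j=1,2$.
\end{lemma}

\begin{proof}
Write $\psi=\psi^f$, and consider the equations
$$\psi_j\bigl(x+\lambda_1\nabla\psi_1(x)+\lambda_2\nabla\psi_2(x)\bigr)-v_j(1-\lambda_jv_j)=0,\qquad j=1,2,$$
in the unknown $\lambda\in\R^2$. When $v=\psi(x)$ they have the solution $\lambda=0$. The Jacobian matrix with respect to $\lambda$ is then the matrix of the quadratic form
$$\Bigl|\sum_j\lambda_j\nabla\psi_j(x)\Bigr|^2+\sum_j\lambda_j^2\psi_j(x)^2 .$$
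This form is positive definite, since the gradients of those $\psi_j$ which vanish at $x$ are independent. The implicit function theorem gives a unique small solution $\lambda(x,v)$ near the compact graph, and it is Nash. Take $\Pi_f=x+\sum\lambda_j\nabla\psi_j(x)$, on a neighbourhood where $\lambda_jv_j<1$.
\end{proof}

\begin{lemma}\label{lem-nash}
If the triples $(B,F_f,0)$ and $(B,F_g,0)$ are diffeomorphic, they are Nash diffeomorphic. The same holds for the manifolds $F_f$ and $F_g$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a diffeomorphism of the triples. Then $\psi^g_j\circ\Phi=w_j\psi^f_j$ for smooth nowhere vanishing functions $w_j$ on $B$, with $w_1>0$. Approximate $\Phi,w_1,w_2$ in the $C^1$ topology by polynomial maps $Q,W_1,W_2$ with the same values at $0$, and set
$$\Phi'=\Pi_g(Q,\ W_1\psi_1^f,\ W_2\psi_2^f).$$
This Nash map fixes $0$, sends $B$ into $B$ and $S$ into $S$, and satisfies $\Phi'^{-1}(F_g)=F_f$. It is $C^1$ close to $\Phi$, so it is a diffeomorphism of $B$. For a diffeomorphism $F_f\to F_g$, argue in the same way with $\Pi_g(Q,W_1\psi_1^f,0)$ on $F_f$.
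\end{proof}

A \emph{smooth triangulation} of a smooth manifold is a homeomorphism from a polyhedron which is a smooth embedding on each closed simplex of some simplicial decomposition. By Whitehead's theorems \cite{Mu}, smooth triangulations exist, their domain is unique up to PL homeomorphism, and a smooth triangulation of the boundary extends to the manifold. The PL type of a smooth manifold is that of this domain.

\begin{lemma}\label{lem-tri}
Let $\tau:K\to M$ be a smooth triangulation, where $M=F_f$ or $M=S$. If $M=S$, assume that $K_+=\tau^{-1}(P_f)$ is a subpolyhedron. Then there is a semialgebraic homeomorphism $\tau':K\to M$, with $\tau'(K_+)=P_f$ if $M=S$.
\end{lemma}

\begin{proof}
Let $\ell$ be the simplexwise linear map which agrees with $(\tau,\psi^f\circ\tau)$ at the vertices of a subdivision of $K$ compatible with $K_+$. For suitable fine subdivisions, $\ell$ is arbitrarily $C^1$ close to this map on each simplex \cite[\S9]{Mu}. Then $\tau'=\Pi_f\circ\ell$ is semialgebraic and $C^1$ close to $\tau$, so it is an embedding \cite[\S8]{Mu}.

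If $\psi^f_j\circ\tau$ is non-negative, non-positive or zero on a simplex, so is the corresponding coordinate of $\ell$, and so is $\psi^f_j\circ\tau'$. Hence $\tau'$ maps $K$ into $M$ and $\partial K$ into $\partial M$. By invariance of domain its image is a union of components of $M$, and it is all of $M$ because $\tau'$ is close to $\tau$. If $M=S$, then $\tau'$ maps $K_+$ into $P_f$ and the rest of $K$ into $\{f\le a\}$. So $\tau'(K_+)$ contains $S\cap\{f>a\}$, whose closure is $P_f$.
\end{proof}

We will combine this lemma with the semialgebraic \emph{Hauptvermutung} (\cite{SY}, \cite[Theorem 2.1]{S3}): semialgebraically homeomorphic pairs of compact polyhedra are PL homeomorphic.

\section{A characterisation of embedded Milnor fibres}

Here is the main result.

\begin{thm}\label{main}
Let $n\ge1$, and let $f$ and $g$ be polynomials on $\R^n$, or Nash germs at $0\in\R^n$, vanishing at $0$. The following conditions are equivalent.
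\begin{enumerate}
\item Some local semialgebraic homeomorphism of $\m^n$ fixes $0$ and carries $\mathcal F_f$ onto $\mathcal F_g$.
\item For $0<a\ll r\ll1$, some Nash diffeomorphism of $B_r$ fixes $0$ and carries $F_f(r,a)$ onto $F_g(r,a)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-main}
Let $h$ be a semialgebraic homeomorphism between neighbourhoods of $0$ in $\R^n$ with $\tilde h(\mathcal F_f)=\mathcal F_g$. Then, whatever $n$ is, $F_f(r,a)$ and $F_g(r,a)$ are Nash diffeomorphic for $0<a\ll r\ll1$. This holds in particular if $h(0)=0$ and $f=g\circ h$.
\end{cor}

\begin{proof}
If $\mathcal F_f$ is empty, so is $\mathcal F_g$, and the identity satisfies condition (1). Otherwise $h(0)=0$, and the restriction of $\tilde h$ to $\m^n$ satisfies it.
\end{proof}

\subsection{Proof of the characterisation}

The topological content of the theorem is the following proposition, which we prove in section \ref{sect-conc}.

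\begin{prop}\label{prop-key}
If a semialgebraic homeomorphism of $S$ carries $P_f$ onto $P_g$, then so does a diffeomorphism of $S$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (2) implies condition (1) by Proposition \ref{prop-C0}.(2).

Assume (1) and fix $0<a\ll r\ll1$. The same proposition gives a semialgebraic homeomorphism $\phi:(B,F_f,0)\to(B,F_g,0)$. By Lemma \ref{lem-dom}.(1), the set $B\cap\{f<a\}$ is the connected component of $0$ in $B\setminus F_f$, and likewise for $g$. Since $\phi$ preserves $S$, it follows that $\phi(P_f)=P_g$. Proposition \ref{prop-key} gives a diffeomorphism $(S,P_f)\to(S,P_g)$. Lemma \ref{lem-dom}.(2) then gives a diffeomorphism $(B,F_f,0)\to(B,F_g,0)$, and Lemma \ref{lem-nash} replaces it by a Nash one.
\end{proof}

\begin{rmk}\label{rmk-an}
Theorem \ref{main} and Corollary \ref{cor-main} hold for real analytic germs, if one takes for $\wR$ the field of convergent Puiseux series, and reads ``globally subanalytic'' for ``semialgebraic'' and ``analytic'' for ``Nash''. The proof is the same. Nash triviality, which was the obstacle in \cite{FS}, enters only in Proposition \ref{prop-C1}, and that proposition is not used for Theorem \ref{main}. The other tameness results hold in o-minimal structures: see \cite{vdD} for definable choice and Hardt's theorem, \cite{S2} for Whitney stratifications and the isotopy lemma, and \cite{S3} for the Hauptvermutung. To stratify $Z$ over $\wR$, one stratifies the real total space of the family $(Z_a)$, to which the slices at small $a$ are transverse.
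\end{rmk}

\subsection{The example of Kervaire's sphere}\label{kerv}

Corollary \ref{cor-main} contradicts \cite[Proposition 4.6.(2)]{FS}, which concerns the polynomials
$$f=|z_1|^2+x^2,\qquad g=|z_1^2+\cdots+z_5^2+z_6^3|^2+x^2$$
on $\C^6\times\R$. The argument given there identifies $\partial F_g$ with the Kervaire sphere $\Sigma^9=g^{-1}(0)\cap S$. However, $\partial F_g$ has dimension $11$, and it is $\Sigma^9\times S^2$.

One can see independently of our theorem that these two fibres are diffeomorphic. Clearly $F_f\cong S^2\times D^{10}$. The manifold $P_g\cong F_g$ is the complement of an open tubular neighbourhood of $\Sigma^9$ in $S^{12}$. It is simply connected because the codimension is $3$, and it has the homology of $S^2$ by Alexander duality. An embedded $2$-sphere in its interior which generates $H_2$ has trivial normal bundle. Removing a tubular neighbourhood of this sphere leaves an $h$-cobordism between simply connected $11$-manifolds, which is a product. Hence $F_g\cong S^2\times D^{10}$. This behaviour of homotopy spheres in codimension at least $3$ is classical (cf. \cite{HLS}).

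\section{Concordance and domains in the sphere}\label{sect-conc}

\subsection{Smoothings}

A \emph{smoothing} of a PL manifold $M$, possibly with boundary, is a smooth structure $\alpha$ for which the identity $M\to M_\alpha$ is a smooth triangulation. A \emph{concordance} from $\alpha$ to $\beta$ is a smoothing of $M\times[0,1]$ which induces $\alpha$ and $\beta$ at the two ends; it can be taken to be a product near the ends.

Concordance is also used in \cite{FS}, through the theory for topological manifolds, which causes the restriction on $n$ there. We use the following classical theorems on PL manifolds, due to Cairns, Hirsch, Mazur and Munkres. They hold in all dimensions.

\begin{enumerate}
\item[(S1)] \emph{Classification} \cite[Part II]{HM}. Given one smoothing of $M$, the concordance classes of smoothings are in bijection with the homotopy classes $[M,PL/O]$, compatibly with restriction to $\partial M$. The space $PL/O$ is $6$-connected, and $\pi_7(PL/O)$ is the group $\Gamma_7\cong\Z/28$ of homotopy $7$-spheres \cite{Ce,KM}.

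\item[(S2)] \emph{Concordance theorem} \cite[Part I]{HM}. If $M$ is compact and $\Theta$ is a concordance from $\alpha$ to $\beta$, there is a diffeomorphism $M_\alpha\times[0,1]\to(M\times[0,1])_\Theta$ which is the identity on $M\times\{0\}$ and preserves $M\times\{1\}$ and $\partial M\times[0,1]$. In particular $M_\alpha$ and $M_\beta$ are diffeomorphic.

\item[(S3)] \emph{Relative Cairns--Hirsch theorem} (\cite{H61}, \cite[Part I]{HM}; see also \cite[Essay I, \S5]{KS}). Let $Q$ be a PL manifold without boundary and $C\subset Q$ a closed subpolyhedron. Let $\Theta$ be a smoothing of $Q\times(-1,1)$ which is a product over a neighbourhood of $C$ in $Q$. Then there is a smoothing, equal to $\Theta$ near $C\times(-1,1)$ and outside $Q\times[-\frac12,\frac12]$, for which $Q\times\{0\}$ is a smooth submanifold.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop-key}}

The statement is clear if $n=1$, or if $P_f$ is empty or equal to $S$. So assume that $\partial P_f\ne\emptyset$.

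\smallskip
\emph{Step 1: two smoothings of one PL pair.}
Choose a smooth bicollar $\partial P_f\times[-1,1]\subset S$ whose positive half lies in $P_f$. Triangulate $\partial P_f$ smoothly, take the product triangulation on the bicollar, and extend it to a smooth triangulation $\tau:K\to S$. We get a decomposition $K=K_+\cup K_-$ into PL manifolds with common boundary $L$, where $K_+=\tau^{-1}(P_f)$. We also get a smoothing $\alpha$ of $K$, and a PL bicollar $c:L\times[-1,1]\to K$ along which $\alpha$ is a product.

Do the same for $g$. By Lemma \ref{lem-tri} and the hypothesis, the two resulting pairs of polyhedra are semialgebraically homeomorphic. By the Hauptvermutung they are PL homeomorphic. Transporting the data attached to $g$, we obtain a second smoothing $\beta$ of $K$, which is a product along a PL bicollar $c'$ of $L$, such that
$$(K,K_+)_\alpha\cong(S,P_f),\qquad (K,K_+)_\beta\cong(S,P_g).$$

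We may assume that $c=c'$, by the usual argument for the uniqueness of collars. Cut $K$ along $L$ and insert $L\times[-1,1]$, to obtain a polyhedron $\hat K$. The inserted piece and the two halves of $c$ form a copy of $L\times[-2,2]$ in $\hat K$. Let $q:\hat K\to K$ be the PL homeomorphism equal to $(y,s)\mapsto c(y,s/2)$ on this copy and to the identity elsewhere. Define $q'$ from $c'$ in the same way. Then $q\circ q'^{-1}$ preserves $K_\pm$ and takes $c'$ to $c$ on $L\times[-\frac12,\frac12]$. Transport $\beta$ by this map, restrict the bicollars and rescale them.

\smallskip
\emph{Step 2: the smoothings $\alpha$ and $\beta$ are concordant.}
The triangulation $\tau$ extends to a smooth triangulation of $B$. Its domain is a PL ball with boundary $K$, so it can be identified with the cone over $K$ by a PL homeomorphism which is the identity on $K$. Thus $\alpha$ extends to a smoothing of this cone. So does $\beta$, for the same reason. The cone is contractible, so the two extensions are concordant by (S1). Restricting to the boundary gives a concordance from $\alpha$ to $\beta$.

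\smallskip
\emph{Step 3: the concordance can be cut along $L$.}
Regard the concordance as a smoothing $\Theta$ of $K\times\R$, equal to $\alpha\times\R$ over $(-\infty,\frac13)$ and to $\beta\times\R$ over $(\frac23,\infty)$. Over these two half-lines it is a product along the bicollar $c\times\id$ of $Q=L\times\R$. Apply (S3) in this bicollar, with
$$C=L\times\bigl(\R\setminus(\tfrac14,\tfrac34)\bigr).$$
After this modification, $L\times\R$ is a smooth submanifold, and $\Theta$ is unchanged near $K\times\{0,1\}$. So $\Theta$ restricts to concordances from $\alpha$ to $\beta$ on both $K_+$ and $K_-$.

\smallskip
\emph{Step 4: gluing.}
By (S2) there are diffeomorphisms
$$G_\pm:(K_\pm)_\alpha\times[0,1]\to(K_\pm\times[0,1])_\Theta$$
equal to the identity at level $0$. At level $1$ they give diffeomorphisms $\theta_\pm:(K_\pm)_\alpha\to(K_\pm)_\beta$. The diffeomorphism $G_-^{-1}\circ G_+$ of $L_\alpha\times[0,1]$ is the identity at level $0$ and is $\theta_-^{-1}\circ\theta_+$ at level $1$. By the uniqueness of smooth collars, we can make it the identity near level $0$.

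Identify $L_\alpha\times[0,1]$ with a collar in $(K_-)_\alpha$, with level $1$ as the boundary, and extend this diffeomorphism by the identity. We get a diffeomorphism $\omega$ of $(K_-)_\alpha$ such that $\theta_-\circ\omega=\theta_+$ on $L$. After an adjustment in collars of $L$ \cite[Chapter 8, \S1]{H}, the maps $\theta_+$ and $\theta_-\circ\omega$ fit together into a diffeomorphism $(K,K_+)_\alpha\to(K,K_+)_\beta$. \qed

\section{The intrinsic characterisation}

We now forget the embedding of $\mathcal F_f$ in $\m^n$.

\begin{thm}\label{intr}
Let $f$ and $g$ be as in Theorem \ref{main}.
\begin{enumerate}
\item There is a local semialgebraic homeomorphism $\mathcal F_f\to\mathcal F_g$ if and only if $F_f(r,a)$ and $F_g(r,a)$ are PL homeomorphic for $0<a\ll r\ll1$.
\item There is a local semialgebraic $C^1$ diffeomorphism $\mathcal F_f\to\mathcal F_g$ if and only if $F_f(r,a)$ and $F_g(r,a)$ are Nash diffeomorphic for $0<a\ll r\ll1$.
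\item If $n\le8$, or if $n=9$ and $H^1(F_f(r,a);\Z/2)=0$, the conditions in (1) imply those in (2).
\item For every $n\ge10$, there are polynomials $f$ and $g$ which satisfy the conditions in (1) and not those in (2).
\end{enumerate}
\end{thm}

Weakly continuous local semialgebraic maps are of class $C^1$ \cite[Proposition 1.14]{FS}. So, by (2), a local semialgebraic homeomorphism $\mathcal F_f\to\mathcal F_g$ which is weakly continuous together with its inverse forces the fibres to be Nash diffeomorphic. Thus either of the two hypotheses on the map in \cite[Theorem 4.1.(2)]{FS}, ambient extension or weak continuity, suffices by itself in every dimension. By (4), they cannot both be dropped.

\subsection{Proof of the positive statements}

\begin{proof}[Proof of Theorem \ref{intr}.(1)--(3)]
By Lemma \ref{lem-tri} and the Hauptvermutung, $F_f$ and $F_g$ are semialgebraically homeomorphic exactly when they are PL homeomorphic. So (1) follows from Proposition \ref{prop-C0}.(1). Statement (2) follows from Proposition \ref{prop-C1} and Lemma \ref{lem-nash}.

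For (3), by Lemmas \ref{lem-dom} and \ref{lem-nash}, it suffices to show that $P_f$ and $P_g$ are diffeomorphic if they are PL homeomorphic. We may assume $n\ge2$. If they have a closed component, both are equal to $S$. Otherwise $P_f$ has the homotopy type of a complex of dimension at most $n-2$. When $n\le8$, the set $[P_f,PL/O]$ is then a point, and we conclude by (S1) and (S2).

Let $n=9$. The smoothing of $P_f$ pulled back from $P_g$ is classified by an element
$$d\in[P_f,PL/O]=H^7(P_f;\Gamma_7).$$
By the Mayer--Vietoris sequence of $S=S^8$, this group injects into $H^7(\partial P_f;\Gamma_7)$. So it is enough to prove that $d$ vanishes on each component $M$ of $\partial P_f$. We do this by the argument underlying the Eells--Kuiper invariant \cite{EK}.

Let $\Sigma\in\Gamma_7$ be the value of $d$ on $M$, and let $M'$ be the corresponding component of $\partial P_g$. The PL homeomorphism $M\to M'$ is then concordant to a diffeomorphism $M\#\Sigma\to M'$. Orient the two ambient spheres compatibly along $M$ and $M'$. Since $H^1(P_f;\Z/2)=0$, each component of $P_f$ has only one spin structure for a given orientation. Hence the diffeomorphism respects the spin structures induced from the spheres.

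Let $A$ and $A'$ be the domains of $S^8$ bounded by $M$ and $M'$, on the side of $P_f$ and $P_g$ respectively. They are parallelisable and have zero intersection form. By \cite{KM}, $\Sigma$ bounds a parallelisable manifold $W$ of signature $8k$, and $\Sigma$ is standard if $28$ divides $k$. Gluing $-A'$ to the boundary connected sum of $A$ and $W$ gives a closed spin $8$-manifold $V$ of signature $8k$. The class $p_1(V)$ vanishes on both pieces, so $p_1^2=0$. The formulas
$$\operatorname{sign}(V)=\frac{7p_2-p_1^2}{45},\qquad \hat A(V)=\frac{7p_1^2-4p_2}{5760}$$
now give $\hat A(V)=-k/28$. This is an integer because $V$ is spin. So $\Sigma$ is standard, and $d=0$.
\end{proof}

\subsection{Exotic Milnor fibres}

\begin{lemma}\label{lem-real}
Let $N$ be a closed connected smooth hypersurface of $\R^{n-1}$, with $n\ge3$. There is a polynomial $f$ on $\R^n$ vanishing at $0$ whose Milnor fibre is diffeomorphic to $N\times[-1,1]$.
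\end{lemma}

\begin{proof}
We start with Seifert's classical approximation. Place $N$ in the open ball of radius $1/2$. Take a smooth function equal to $1$ outside this ball and having $N$ as a regular zero set. Approximate it by a polynomial in the $C^1$ topology on the ball of radius $2$, and add $|z|^{2l}$ with $l$ large. The result is a polynomial $p(z)$ which tends to $+\infty$ at infinity, has $0$ as a regular value, and satisfies $p^{-1}(0)\cong N$. Let $e$ be its degree, and define a polynomial on $\R^{n-1}\times\R$ by
$$f(x,y)=y^{2e+1}-\bigl(y^e\,p(x/y)\bigr)^2 .$$

We have $f(0)=0$, and $f\le0$ where $y\le0$. On the hemisphere $S_r\cap\{y>0\}$, use the coordinate $z=x/y$, so that $y=r(1+|z|^2)^{-1/2}$. There $f$ is the product of a positive smooth function with $r-q(z)^2$, where $q=(1+|z|^2)^{1/4}p$. The function $q$ is proper and has $0$ as a regular value. So, for small $r$, the set $T=\{q^2\le r\}$ is diffeomorphic to $N\times[-1,1]$ and contains no critical point of $q$. On $S_r$, the function $f$ is positive exactly in the interior of $T$, and its differential does not vanish along $\partial T$. For small $a$, the domain $P_f$ is therefore $T$ with a collar removed. We conclude by Lemma \ref{lem-dom}.(1).
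\end{proof}

\begin{proof}[Proof of Theorem \ref{intr}.(4)]
Let $\Sigma^7\subset S^9$ be the link of $z_0^2+z_1^2+z_2^2+z_3^3+z_4^5$. It has trivial normal bundle, and it is PL homeomorphic but not diffeomorphic to $S^7$ \cite{Br}. The boundary of a tubular neighbourhood is a hypersurface $\Sigma^7\times S^1$ of $\R^9$. If $N$ is a closed hypersurface of $\R^m$, the boundary of its tubular neighbourhood in $\R^{m+1}$ is $N\times S^1$. Hence, writing $\mathbf T^k$ for the torus of dimension $k=n-9\ge1$, both
$$N_0=S^7\times\mathbf T^k\qquad\text{and}\qquad N_1=\Sigma^7\times\mathbf T^k$$
are hypersurfaces of $\R^{n-1}$. Lemma \ref{lem-real} gives polynomials $f$ and $g$ with Milnor fibres $N_0\times[-1,1]$ and $N_1\times[-1,1]$. These are PL homeomorphic.

If they were diffeomorphic, so would be their boundary components $N_0$ and $N_1$. We recall the standard argument which excludes this. After composing with a linear automorphism of the torus, a diffeomorphism $N_1\to N_0$ induces the identity on $\pi_1=\Z^k$. It then lifts to a diffeomorphism
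$$\Sigma^7\times\mathbf T^{k-1}\times\R\to S^7\times\mathbf T^{k-1}\times\R .$$
So $\Sigma^7\times\mathbf T^{k-1}$ and $S^7\times\mathbf T^{k-1}$ are $h$-cobordant. The Whitehead group of $\Z^{k-1}$ vanishes \cite{BHS}, so they are diffeomorphic by the $s$-cobordism theorem. By induction $\Sigma^7$ is diffeomorphic to $S^7$, a contradiction.
\end{proof}

\end{document}
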